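\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}

\def\eps{\varepsilon}
\def\Prob{{\sf P}}
\def\Expect{{\sf E}}
\def\ind{\mathbb{I}}
\def\one{\mathbf{1}}
\def\half{\tfrac12}
\def\qk{q^{\omega}}
\def\bx{\boldsymbol{x}}
\def\by{\boldsymbol{y}}
\def\bz{\boldsymbol{z}}
\def\bw{\boldsymbol{w}}
\def\bX{\boldsymbol{X}}
\def\bY{\boldsymbol{Y}}
\def\bZ{\boldsymbol{Z}}

\title{Classification with Sparse Samples:\\ A Short Proof by Counting Shared Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A classifier receives $N$ training samples from each of two unknown distributions on $m$ symbols, and must tell which of the two produced $n$ further samples. The distributions are separated in $\ell_1$, and every symbol has probability $O(1/m)$. Huang and Meyn showed that the probability of error can be driven to zero exactly when $r=\min\{N^2,Nn\}/m$ tends to infinity, and that for sparse samples its best value is then $e^{-\Theta(r)}$. We give a short, self-contained proof of both statements. It consists of two finite-sample bounds:
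\begin{enumerate}
\item Achievability is obtained by counting the symbols that different samples share, ignoring multiplicities. The analysis uses the mean value theorem and one martingale Chernoff bound.
\item The converse follows from one pointwise inequality between two likelihoods.
\end{enumerate}
\end{abstract}

\begin{IEEEkeywords}
classification, large alphabet, sparse sample, generalized error exponent, likelihood-free hypothesis testing
\end{IEEEkeywords}

\section{INTRODUCTION}

Two unknown sources emit symbols from $[m]=\{1,\dots,m\}$. We are shown a training sequence of length $N$ from each, and a test sequence of length $n$ from one of them. The task is to name the source of the test sequence. The samples are called \emph{sparse} when $N$ and $n$ are small compared with $m$, so that most symbols are never seen and neither source can be estimated.

For sources in which all symbols are rare, Huang and Meyn \cite{HM12} found that the difficulty of this task is governed by
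\begin{equation}\label{e:r}
r=\min\{N^2,Nn\}/m .
\end{equation}
Consistent classification is possible if and only if $r\to\infty$, and for sparse samples the best probability of error is then $e^{-\Theta(r)}$.

Their proof has three parts. Achievability rests on an asymptotic expansion of the logarithmic moment generating function of a weighted coincidence statistic, obtained by Poissonization as in their work on goodness of fit (see \cite{HM13}). The converse uses two events and four lemmas on their symmetries and probabilities. Consistency for $m=O(N)$ is handled separately, by the method of types and by splitting symbols.

This paper proves the same theorems from two observations:
\begin{enumerate}
\item Replace each sample by the \emph{set} of its symbols. An observation then changes the size of an intersection by at most one, and it matters only if it lands in a set of small probability. This gives the required concentration directly, for sparse and dense samples alike (Section~\ref{s:ach}).
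\item Let a source be uniform on a random subset of the alphabet. Given any short history, \emph{every} symbol has probability at least $(1-o(1))/m$ of coming next. Both cases of the converse follow by multiplying these probabilities (Section~\ref{s:conv}).
\end{enumerate}
No Poissonization, expansion of generating functions, or divergence computation is needed. The one concentration inequality that we use is proved in full.

{\bf\em Related work:} The problem goes back to Ziv \cite{Ziv} and Gutman \cite{Gut} for a fixed alphabet. Kelly et al.\ \cite{Kelly} found the consistency threshold for $N=n$, using the $\ell_2$ statistic on which ours is modelled. At a constant probability of error, the dependence on the separation was determined in \cite{GP}, and unequal training lengths were treated in \cite{KPS}.

The closest later work is that of Gerber, Han and Polyanskiy \cite{GHP}. They obtain the joint dependence on the error probability and the separation, which is more than is claimed in \cite{HM12} or here. For the present model, they learn two candidate separating sets from Poissonized samples, prove that the better one separates the sources with high probability, and then analyze a test on held-out samples. We share with them the splitting of the training data and the use of sets of small probability. Our statistic is bilinear, which lets a single tail bound replace the separate analyses of learning and testing.

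Several other ingredients are known. Collisions between two samples are counted in \cite{Batu,DGKR}, and Paninski's coincidence test \cite{Pan} already limits the influence of a repeated symbol. Lemma~\ref{t:conc} is, up to constants, a special case of the inequalities of Freedman and McDiarmid \cite{Fre,McD}. Such an inequality was applied to uniformity testing in \cite{DGPP}. The uniform distribution on a random subset is the usual birthday-paradox example in distribution testing, and the configurations of sources compared in our converse follow \cite{HM12}. The contribution here is the set-based statistic with its one-step analysis, together with the reduction of the converse to the pointwise bound \eqref{e:dom}.

\section{Notation and Model}

We use the model of \cite{HM12}. The sequences $\bX=(X_1,\dots,X_N)$, $\bY=(Y_1,\dots,Y_N)$ and $\bZ=(Z_1,\dots,Z_n)$ are independent, and are i.i.d.\ on $[m]$ with marginals $\pi$, $\mu$ and $\nu$. Their joint law is written $\Prob_{(\pi,\mu,\nu)}$. The hypotheses are $H0:\nu=\pi$ and $H1:\nu=\mu$. The pair of sources is known only to lie in
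\[
\Pi_m=\bigl\{(\pi,\mu):\|\pi-\mu\|_1\ge\eps,\ \ \pi_j,\mu_j\le\eta/m\ \ \forall j\bigr\}.
\]
A classifier $\phi=\{\phi_m\}$ maps $(\bX,\bY,\bZ)$ to $\{0,1\}$. Its probability of error is
\begin{multline*}
P_e(\phi_m)=\sup_{(\pi,\mu)\in\Pi_m}\bigl[\half\Prob_{(\pi,\mu,\pi)}\{\phi_m=1\}\\
+\half\Prob_{(\pi,\mu,\mu)}\{\phi_m=0\}\bigr].
\end{multline*}
The lengths $N$ and $n$ tend to infinity with $m$, and $\phi$ is \emph{asymptotically consistent} if $P_e(\phi_m)\to0$.

The constants $\eps\in(0,2)$ and $\eta$ are fixed. In \cite{HM12}, $\eta$ is assumed to be large. We take this to mean
\begin{equation}\label{e:eta}
\eta>2/(2-\eps).
\end{equation}
This threshold cannot be lowered, as the remark ending Section~\ref{s:conv} shows.

Put $s=\lfloor(1-\eps/2)m\rfloor$. Throughout, $m$ is large enough that $N\ge2$, $n\ge1$, $m>\eta$ and, by \eqref{e:eta}, $s\ge m/\eta$. Let $u$ be the uniform distribution on $[m]$, and let $\qk$ be the uniform distribution on a subset $\omega\subset[m]$ of size $s$. Since $\|u-\qk\|_1=2(1-s/m)\ge\eps$ and $1/s\le\eta/m$,
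\begin{equation}\label{e:pairs}
(u,\qk)\in\Pi_m\quad\text{and}\quad(\qk,u)\in\Pi_m .
\end{equation}
We write $\one_A\in\mathbb{R}^m$ for the indicator vector of $A\subseteq[m]$.

\section{Asymptotic Consistency}

The first result places no sparsity restriction on $N$ or $n$.

\begin{theorem}[Huang and Meyn]\label{t:cons}
Asymptotically consistent classification is possible if and only if
\[
m=o(\min\{N^2,Nn\}).
\]
\end{theorem}

\begin{proof}
The condition says that $r\to\infty$. We use the bounds \eqref{e:ach} and \eqref{e:conv} of the next section, and the notation $k,l,\rho$ of Theorem~\ref{t:ach}.

Suppose that $r\to\infty$. Since $k\ge\min\{N,m\}/3$, we have $kl/m\ge\min\{r,m,n\}/9\to\infty$. Also $\rho\ge(1-\eta/m)^m\to e^{-\eta}$. Hence the right-hand side of \eqref{e:ach} tends to zero.

Otherwise $r$ is bounded along a subsequence. Along it $N/m=r/\min\{N,n\}\to0$, so \eqref{e:conv} gives $P_e(\phi_m)\ge\frac14e^{-O(r)}$ for every classifier. This does not tend to zero.
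\end{proof}

\section{Generalized Error Exponent}

With $r$ as in \eqref{e:r}, the generalized error exponent of \cite{HM12} is
\[
J(\phi)=-\limsup_{m\to\infty}\frac1r\log P_e(\phi_m).
\]
It is studied there for $\max\{N,n\}=o(m)$. We need sparsity only of the training sequences.

\begin{assumption}\label{a:sparse}
$N=o(m)$.
\end{assumption}

The next two theorems are finite-sample forms of the achievability and converse theorems of \cite{HM12}.

\begin{theorem}[Achievability]\label{t:ach}
Let $k=\lfloor\min\{N,m\}/2\rfloor$, $l=\min\{k,n\}$ and $\rho=(1-\eta/m)^{2k}$. There is a classifier $\phi$, not depending on $\eps$ or $\eta$, such that
\begin{equation}\label{e:ach}
P_e(\phi_m)\le\exp\Bigl\{-\frac{\rho^2\eps^4}{192\,\eta}\cdot\frac{kl}{m}\Bigr\}.
\end{equation}
Under Assumption~\ref{a:sparse}, it has $J(\phi)\ge\eps^4/(768\,\eta)>0$.
\end{theorem}

\begin{theorem}[Converse]\label{t:conv}
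If $2N<s$, then every classifier satisfies
\begin{equation}\label{e:conv}
P_e(\phi_m)\ge\tfrac14\,(1-2N/s)^{\min\{N,n\}}.
\end{equation}
In particular, under Assumption~\ref{a:sparse},
\begin{equation}\label{e:conv2}
-\log P_e(\phi_m)\le\Bigl(\frac{4}{2-\eps}+o(1)\Bigr)r+\log4 .
\end{equation}
\end{theorem}

Two remarks compare these statements with the originals.
\begin{enumerate}
\item The converse is stated in \cite{HM12} as $-\log P_e(\phi_m)\le\bar Jr$. This follows from \eqref{e:conv2} whenever $r$ is bounded away from zero. Otherwise an additive constant is unavoidable, because a constant classifier has $P_e=1/2$.
\item The classifier of \cite{HM12} is different from ours, and the bound given for it is $J\ge\eps^4/(160\,\eta^2)$. The bound in Theorem~\ref{t:ach} is the larger of the two when $\eta>4.8$. We have not optimized the constants.
\end{enumerate}

\section{Repeated symbols defeat the $\ell_2$-norm based classifier}

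This section motivates our classifier and is not used in the other proofs. Let $a^x,a^y,a^z$ be the vectors of symbol counts of $\bX,\bY,\bZ$, and let $\hat\pi,\hat\mu,\hat\nu$ be their empirical distributions. The classifier of \cite{Kelly} is $\phi^F=\ind\{F\ge0\}$, where
\begin{equation}\label{e:F}
\begin{aligned}
F&=\|\hat\nu-\hat\pi\|_2^2-\|\hat\nu-\hat\mu\|_2^2\\
&=2\bigl\langle\hat\pi-\hat\mu,\ \half\hat\pi+\half\hat\mu-\hat\nu\bigr\rangle .
\end{aligned}
\end{equation}
Huang and Meyn observed that one frequently repeated symbol can determine the sign of $F$. Markov's inequality suffices to carry out their argument.

\begin{theorem}[Huang and Meyn]
If $N=n$ and $m=o(n^2/\log^2n)$, then $J(\phi^F)=0$.
\end{theorem}

\begin{proof}
Work under $\Prob_{(u,\qk,u)}$ for any fixed $\omega$. Let $L=\lceil\sqrt{6\eta r}\,\rceil$, which is less than $n$ for large $m$. The event $X_1=\dots=X_{L+1}$ has probability $m^{-L}$. On it $\|a^x\|_2^2\ge n+L^2$, and so
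\[
n^2F\ge L^2-V,\qquad V=\|a^y\|_2^2-n+2\langle a^x,a^z\rangle\ge0 .
\]
We have $\Expect[V\mid\bX]=n(n-1)/s+2n^2/m\le3\eta r\le L^2/2$. Given the event, $F\ge0$ therefore has probability at least $1/2$, and $P_e(\phi^F_m)\ge m^{-L}/4$. Finally $\log m\le2\log n=o(\sqrt r)$ for large $m$, so $L\log m+\log4=o(r)$.
\end{proof}

\section{Proof of achievability: shared-symbol classifier}\label{s:ach}

Since $k+l\le N$ and $l\le n$, we can form five sets of symbols from disjoint groups of observations:
\begin{gather*}
A=\{X_1,\dots,X_k\},\qquad A'=\{X_{k+1},\dots,X_{k+l}\},\\
B=\{Y_1,\dots,Y_k\},\qquad B'=\{Y_{k+1},\dots,Y_{k+l}\},\\
C=\{Z_1,\dots,Z_l\}.
\end{gather*}
In the inner product \eqref{e:F}, replace the empirical distributions by indicator vectors:
\[
T=\bigl\langle\one_A-\one_B,\ \half\one_{A'}+\half\one_{B'}-\one_C\bigr\rangle .
\]
The classifier is $\phi_m=\ind\{T\ge0\}$.

Deleting an observation changes $T$ only slightly, and usually not at all. The following standard bound turns this into concentration.

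\begin{lemma}\label{t:conc}
Let $T$ be a function of independent, finitely valued random variables $W_1,\dots,W_M$. Suppose that for each $i$ there are a constant $p_i>0$ and a function $T_i$ of $(W_j)_{j\ne i}$ such that
\[
|T-T_i|\le1,\qquad\Prob\{T\ne T_i\mid(W_j)_{j\ne i}\}\le p_i .
\]
Let $v=\sum_ip_i$. For $0\le t\le2v$, each of the events $T-\Expect T\ge t$ and $T-\Expect T\le-t$ has probability at most $e^{-t^2/(4v)}$.
\end{lemma}

\begin{proof}
Let $\Expect_i$ denote expectation given $W_1,\dots,W_i$, and put $R_i=\Expect_i[T-T_i]$. Then $|R_i|\le1$, and $\Expect_{i-1}[R_i^2]\le p_i$ by Jensen's inequality. Independence gives $\Expect_iT_i=\Expect_{i-1}T_i$, so
\[
D_i:=\Expect_iT-\Expect_{i-1}T=R_i-\Expect_{i-1}R_i .
\]
For $|\theta|\le1$, the inequality $e^x\le1+x+x^2$ on $[-1,1]$ yields
\[
\Expect_{i-1}e^{\theta D_i}\le e^{-\theta\Expect_{i-1}R_i}\bigl(1+\theta\Expect_{i-1}R_i+\theta^2p_i\bigr)\le e^{\theta^2p_i}.
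\]
As $T-\Expect T=\sum_iD_i$, successive conditioning gives $\Expect e^{\theta(T-\Expect T)}\le e^{\theta^2v}$. Apply Markov's inequality with $\theta=\pm t/(2v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ach}]
Fix $(\pi,\mu)\in\Pi_m$.

{\bf\em Step 1}: \emph{The mean.} A symbol of probability $x$ occurs among $i$ draws with probability $h_i(x)=1-(1-x)^i$. The two vectors in the definition of $T$ are independent. Hence $\Expect T=-\Delta$ under $H0$ and $\Expect T=\Delta$ under $H1$, where
\[
\Delta=\half\sum_{j=1}^m\bigl(h_k(\pi_j)-h_k(\mu_j)\bigr)\bigl(h_l(\pi_j)-h_l(\mu_j)\bigr).
\]
For $1\le i\le k$ and $0\le x\le\eta/m$, we have $h_i'(x)=i(1-x)^{i-1}\ge i\sqrt\rho$. The mean value theorem and the Cauchy--Schwarz inequality give
\[
\Delta\ge\half\rho\,kl\,\|\pi-\mu\|_2^2\ge\frac{\rho\,\eps^2kl}{2m}=:t .
\]

{\bf\em Step 2}: \emph{The deviation.} List the $2k+3l$ observations used by $T$ as $W_1,W_2,\dots$, and let $T_i$ be the statistic computed without the $i$th observation. The deletion affects only one of the two vectors, only in coordinate $W_i$, and by at most $1$. The other vector has entries in $[-1,1]$, so $|T-T_i|\le1$.

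If $W_i$ is one of the $2k$ observations defining $A$ and $B$, then $T\ne T_i$ requires $W_i\in A'\cup B'\cup C$. This set is determined by the other observations and has at most $3l$ elements, so we may take $p_i=3l\eta/m$. For each of the remaining $3l$ observations, $T\ne T_i$ requires $W_i\in A\cup B$, and we may take $p_i=2k\eta/m$. Thus Lemma~\ref{t:conc} applies under either hypothesis, with
\[
v=12\,\eta\,kl/m .
\]

An error requires $T-\Expect T\ge t$ under $H0$, and $T-\Expect T\le-t$ under $H1$. Since $t\le2kl/m\le2v$, both error probabilities are at most $e^{-t^2/(4v)}$. This is \eqref{e:ach}.

Under Assumption~\ref{a:sparse} we have $\rho\to1$ and $kl/m\ge(\frac14-o(1))r$, which gives the bound on $J(\phi)$.
\end{proof}

\section{Proof of converse}\label{s:conv}

Let $\lambda=1-2N/s\in(0,1)$, and draw $\omega$ uniformly from the subsets of $[m]$ of size $s$. For a sequence $\bw$ of length $|\bw|\le2N$, let $U(\bw)=m^{-|\bw|}$ be its probability under the source $u$. Let $Q(\bw)$ be its probability under the source $\qk$, averaged over $\omega$. If $\bw$ has $d$ distinct symbols, then
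\[
Q(\bw)=s^{-|\bw|}\prod_{i=0}^{d-1}\frac{s-i}{m-i},
\]
because the product is the probability that $\omega$ contains them all. Appending a symbol to $\bw$ multiplies $Q(\bw)$ by $1/s$ if the symbol has already occurred, and by $(1-d/s)/(m-d)$ if it has not. Both factors are at least $\lambda/m$. Consequently, for every concatenation $\bw\bw'$ of length at most $2N$,
\begin{equation}\label{e:dom}
Q(\bw\bw')\ge\lambda^{|\bw'|}\,Q(\bw)\,U(\bw').
\end{equation}
The sums below run over all $(\bx,\by,\bz)$, and $\phi_m$ stands for $\phi_m(\bx,\by,\bz)$.

{\bf\em Step 1}: \emph{For every $n$, $P_e(\phi_m)\ge\lambda^N/4$.} By \eqref{e:pairs}, $2P_e(\phi_m)$ is at least the probability of error under $H0$ for the pair $(u,\qk)$. It is also at least the probability of error under $H1$ for the pair $(\qk,u)$. Averaging over $\omega$ gives
\begin{align*}
2P_e(\phi_m)&\ge\sum\phi_m\,U(\bx)Q(\by)U(\bz),\\
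2P_e(\phi_m)&\ge\sum(1-\phi_m)\,Q(\bx)U(\by)U(\bz).
\end{align*}
By \eqref{e:dom} with $\bw$ empty, both products of probabilities are at least $\lambda^NU(\bx)U(\by)U(\bz)$. Adding the two inequalities gives $4P_e(\phi_m)\ge\lambda^N$.

{\bf\em Step 2}: \emph{For $n\le N$, $P_e(\phi_m)\ge\lambda^n/2$.} Use both hypotheses for the pair $(u,\qk)$, average over $\omega$, and apply \eqref{e:dom} to $\by\bz$:
\begin{align*}
2P_e(\phi_m)&\ge\sum\phi_m\,U(\bx)Q(\by)U(\bz)\\
&\qquad+\sum(1-\phi_m)\,U(\bx)Q(\by\bz)\\
&\ge\lambda^n\sum U(\bx)Q(\by)U(\bz)=\lambda^n .
\end{align*}

The two steps prove \eqref{e:conv}. Under Assumption~\ref{a:sparse},
\[
-\log\lambda=\Bigl(\frac4{2-\eps}+o(1)\Bigr)\frac Nm ,
\]
and \eqref{e:conv2} follows because $r=\min\{N,n\}\,N/m$. This proves Theorem~\ref{t:conv}.\hfill$\square$

\smallskip
\emph{Remark on condition \eqref{e:eta}.} The converse is false if $1\le\eta<2/(2-\eps)$. To see this, put $\delta=1-\eta(1-\eps/2)>0$. Every pair in $\Pi_m$ satisfies $\|\pi\|_2^2,\|\mu\|_2^2\ge1/m$ and
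\[
\langle\pi,\mu\rangle\le\frac\eta m\sum_j\min\{\pi_j,\mu_j\}\le\frac{1-\delta}m .
\]
Suppose that $N,n=o(m)$, and now let $A,B,C$ be the symbol sets of the entire sequences $\bX,\bY,\bZ$. For $i\in\{N,n\}$ we have $h_i(x)=(1-o(1))ix$ uniformly on $[0,\eta/m]$. So the mean of $\langle\one_B-\one_A,\one_C\rangle$ is negative under $H0$, positive under $H1$, and at least $(\delta-o(1))Nn/m$ in absolute value. By Lemma~\ref{t:conc} with $v=4\eta Nn/m$, classifying by its sign gives $P_e\le e^{-\Omega(Nn/m)}$. This violates \eqref{e:conv2} when $N=o(n)$ and $r\to\infty$.

\section{Conclusions and Future Work}

The consistency threshold and the order of the best error exponent in \cite{HM12} both follow from the elementary bounds \eqref{e:ach} and \eqref{e:conv}. Two questions are not addressed by this argument:
\begin{enumerate}
\item As in \cite{HM12}, the constants in the two bounds differ. What is the best value of $J$ for given $\eps$, $\eta$ and limiting ratio $n/N$?
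\item The bound \eqref{e:conv} is intended for fixed $\eps$, and does not capture the dependence as $\eps\to0$ found in \cite{GHP}. Can an equally direct comparison of likelihoods recover it?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{HM12} D.~Huang and S.~Meyn, ``Classification with high-dimensional sparse samples,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2012. arXiv:1202.1574.

\bibitem{HM13} D.~Huang and S.~Meyn, ``Generalized error exponents for small sample universal hypothesis testing,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013. arXiv:1204.1563.

\bibitem{Ziv} J.~Ziv, ``On classification with empirically observed statistics and universal data compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~34, pp.~278--286, 1988.

\bibitem{Gut} M.~Gutman, ``Asymptotically optimal classification for multiple tests with empirically observed statistics,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, pp.~401--408, 1989.

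\bibitem{Kelly} B.~G. Kelly, A.~B. Wagner, T.~Tularak, and P.~Viswanath, ``Classification of homogeneous data with large alphabets,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, pp.~782--795, 2013. Conference version: ``Universal hypothesis testing in the learning-limited regime,'' ISIT 2010.

\bibitem{GP} P.~R. Gerber and Y.~Polyanskiy, ``Likelihood-free hypothesis testing,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, 2024. arXiv:2211.01126.

\bibitem{KPS} G.~Kumar, Y.~Pote, and J.~Scarlett, ``Asymmetric likelihood-free hypothesis testing,'' arXiv:2610.29798, 2026.

\bibitem{GHP} P.~R. Gerber, Y.~Han, and Y.~Polyanskiy, ``Minimax optimal testing by classification,'' in \emph{Proc. Conf. Learning Theory}, PMLR vol.~195, pp.~5395--5432, 2023. arXiv:2306.11085.

\bibitem{Batu} T.~Batu, L.~Fortnow, R.~Rubinfeld, W.~D. Smith, and P.~White, ``Testing closeness of discrete distributions,'' \emph{J. ACM}, vol.~60, 2013. arXiv:1009.5397.

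\bibitem{DGKR} I.~Diakonikolas, T.~Gouleakis, D.~M. Kane, and S.~Rao, ``Communication and memory efficient testing of discrete distributions,'' in \emph{Proc. Conf. Learning Theory}, 2019. arXiv:1906.04709.

\bibitem{Pan} L.~Paninski, ``A coincidence-based test for uniformity given very sparsely sampled discrete data,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, pp.~4750--4755, 2008.

\bibitem{Fre} D.~A. Freedman, ``On tail probabilities for martingales,'' \emph{Ann. Probab.}, vol.~3, pp.~100--118, 1975.

\bibitem{McD} C.~McDiarmid, ``Concentration,'' in \emph{Probabilistic Methods for Algorithmic Discrete Mathematics}. Springer, 1998, pp.~195--248.

\bibitem{DGPP} I.~Diakonikolas, T.~Gouleakis, J.~Peebles, and E.~Price, ``Sample-optimal identity testing with high probability,'' in \emph{Proc. ICALP}, 2018. arXiv:1708.02728.

\end{thebibliography}
\end{document}
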